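# Existence Criteria for Self-dual Solitons on the Plane with $[U(1)]^N$ Chern-Simons Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-dual systems of scalar fields coupled to several abelian Chern-Simons gauge fields are studied without assuming that the coupling matrix is definite. For the non-relativistic system with two matter fields and no external field, we show that a soliton exists if and only if the coupling matrix maps some positive vector to a positive vector. We then obtain a necessary and sufficient condition for topological solitons with prescribed vortex positions, by a method that needs no variational principle. It applies to a class of non-relativistic systems in a uniform magnetic field, which includes purely mutual statistics with opposite spins, and there the soliton is unique. It applies also to the relativistic system with any number of fields and any signs of the Chern-Simons coefficients. In particular, that system has a topological soliton for every vortex configuration whenever its statistics matrix is invertible.

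## I. INTRODUCTION

Field theories with several abelian Chern-Simons (C-S) gauge fields describe layered quantum Hall media [1], and they can preserve parity if C-S coefficients of both signs are present [2]. Let $M$ matter fields carry charges $q^I_p$ under $N$ gauge fields with coefficients $\kappa_I\ne0$. Their fractional and mutual statistics are then governed by the symmetric matrix

$$\beta_{pp'}=\sum_{I=1}^N\frac{q^I_pq^I_{p'}}{\kappa_I},\tag{1.1}$$

which may have any signature.

Kim, Lee, Ko, Lee and Min [3] found the self-dual versions of these theories, generalizing the one-field models of Refs. [4,5]. In the non-relativistic case they obtained a Toda-type equation whose matrix $K$ need not be a Cartan matrix. For two fields they excluded solitons in half of the parameter space, found some solutions in the other half, and left the existence criterion open. With a uniform magnetic field, their analysis was inconclusive for $\kappa_1\kappa_2<0$. In the relativistic theory they examined only purely mutual statistics, $\beta_{11}=\beta_{22}=0$.

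Later work has dealt with particular classes of matrices. The Toda-type equation has been studied for symmetric $K$ with non-negative entries [6,7], for Cartan matrices [8], for $2\times2$ matrices with positive diagonal and negative off-diagonal entries [9], and for purely mutual coupling [10]. In a magnetic field, existence and uniqueness are known for positive definite couplings [11]; symmetric indefinite ones are discussed in Refs. [12,13]. Relativistic topological solitons were constructed by Wang [14] for one field, and by Yang [15] for positive definite couplings, by minimizing a functional (see also Ref. [16]). That functional is unbounded below when $\beta$ is indefinite. To our knowledge the only indefinite case settled for arbitrary vortices is the purely mutual one, due to Lin, Ponce and Yang [17].

The present paper gives existence criteria for each of the three problems. In Sec. II we state a general theorem on topological solitons, in which a sign condition replaces the variational principle. Section III treats the non-relativistic theory. There we settle the two-field question of Ref. [3] at zero external field, and find the topological solitons of a class of systems with indefinite $\beta$ in a uniform field. In Sec. IV the existence problem for relativistic topological solitons is solved for every $\beta$, which includes the existence theorems of Refs. [14,15,17] as special cases. Section V is a summary. The existence proof for the general theorem is in Appendix A, and the asymptotic estimates are in Appendix B. We set $\hbar=c=1$.

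## II. A GENERAL EXISTENCE THEOREM

All the self-duality equations considered below reduce to a system for the matter densities $\rho=(\rho_1,\dots,\rho_M)$,

$$\nabla^2\ln\rho_p=F_p(\rho)+4\pi\sum_{k=1}^{n_p}\delta^2(\mathbf r-\mathbf R^{(p)}_k),\tag{2.1}$$

where $F$ is a polynomial map. The vortex positions $\mathbf R^{(p)}_k$ may coincide, and $n=(n_1,\dots,n_M)$ is the vector of vorticities. Put

$$\ell_p(\mathbf r)=\sum_{k=1}^{n_p}\ln|\mathbf r-\mathbf R^{(p)}_k|^2 .\tag{2.2}$$

By a solution we mean that each $\ln\rho_p-\ell_p$ is smooth on the plane and has Laplacian $F_p(\rho)$. Inequalities between vectors are understood componentwise.

Fix a vector $\xi>0$. We call a solution *topological* if $\rho\to\xi$ as $r=|\mathbf r|\to\infty$, and we write $u_p=\ln(\rho_p/\xi_p)$. Let $W\subset\mathbb R^M$ be the range of the Jacobian matrix $F'(\xi)$. We impose two conditions:

(i) $(\rho-\xi)\cdot F(\rho)\ge0$ for all $\rho>0$;

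(ii) $F$ takes all its values in $W$.

The second is automatic when $F'(\xi)$ is invertible.

**Theorem 1.** *Assume (i) and (ii), and let the vortex positions be arbitrary. Equation (2.1) has a topological solution if and only if $n\in W$. Every topological solution satisfies*

$$\int d^2\mathbf r\,F(\rho)=-4\pi n,\qquad \int d^2\mathbf r\,\Big\{\sum_p\rho_p|\nabla u_p|^2+(\rho-\xi)\cdot F(\rho)\Big\}=4\pi\, n\cdot\xi .\tag{2.3}$$

*If $F'(\xi)$ is invertible, a solution therefore exists for every $n$, and $u$ and $\nabla u$ decay exponentially.*

The theorem is proved in the appendices. We subtract a singular background, as in Ref. [18], and solve the equation on large disks by a fixed point argument, as in Ref. [17]. The difficulty is to find bounds independent of the radius, since neither a coercive functional nor a maximum principle is available.

We obtain these bounds from the second identity in Eq. (2.3), which in the relativistic theory is the saturated Bogomol'nyi bound [19]. It controls the length of the wall around the region where $\rho$ is far from $\xi$, by a device familiar from the theory of phase transitions [20]. The isoperimetric inequality then bounds the area of that region, whatever other vacua the system may have. This area bound turns out to be enough.

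## III. NON-RELATIVISTIC SYSTEMS AND SOLITON SOLUTIONS

The non-relativistic self-duality equations consist of $(D_1+i\sigma_pD_2)\Psi_p=0$, with a spin $\sigma_p=\pm1$ for each field, and the Gauss laws $\kappa_Ib^I=-\sum_pq^I_p\rho_p$. Here $\rho_p=|\Psi_p|^2$ and $b^I$ is the $I$-th C-S magnetic field. As shown in Ref. [3], they reduce to Eq. (2.1) with

$$F_p(\rho)=2\sigma_p\Big(\sum_{p'}\beta_{pp'}\rho_{p'}-e_pB^{\rm ex}\Big),\tag{3.1}$$

where $e_p$ is the coupling to the external field $B^{\rm ex}$. We write $\sigma=\mathrm{diag}(\sigma_p)$ and $K=-2\sigma\beta$. Note that $K$ is in general not symmetric when the spins differ.

### A. The case with $B^{\rm ex}=0$

The equation is now

$$\nabla^2\ln\rho_p=-(K\rho)_p+4\pi\sum_k\delta^2(\mathbf r-\mathbf R^{(p)}_k),\tag{3.2}$$

and we allow $K$ to be any real matrix. A *soliton* is a solution whose charges $Q_p=\int d^2\mathbf r\,\rho_p$ are all finite. The matrix $K$ is called *semipositive* if $Km>0$ for some $m>0$.

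**Theorem 2.** *Let $M=2$. Equation (3.2) has a soliton, for some choice of vortices, if and only if $K$ is semipositive. In that case there are rotationally symmetric solitons with the following vorticities.*

*(a) If $K_{11}>0$ and $K_{22}>0$: every pair $(n_1,n_2)$.*

*(b) If $K_{11}\le0$ and $K_{22}\le0$: every pair $(n_1,n_2)$.*

*(c) If $K_{11}>0\ge K_{22}$: every pair with*

$$K_{11}(n_2+1)<2K_{21}(n_1+1).\tag{3.3}$$

*When $K_{12}\ge0$, no other pair occurs for rotationally symmetric solitons. The case $K_{22}>0\ge K_{11}$ follows by exchanging the indices.*

In case (c), semipositivity forces $K_{21}>0$, so Eq. (3.3) holds for all large $n_1$.

We begin with necessity, which holds for every $M$ (cf. Ref. [9] for two fields with a single source). Let $\bar u_p(r)$ be the average of $\ln\rho_p$ over the circle of radius $r$. Integrating Eq. (3.2) gives $r\bar u_p'\to2n_p-(KQ)_p/2\pi$. By Jensen's inequality $2\pi\int re^{\bar u_p}dr\le Q_p<\infty$, so this limit cannot exceed $-2$. Hence

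$$(KQ)_p\ge4\pi(n_p+1)>0,\tag{3.4}$$

and $K$ is semipositive.

For the converse, place all vortices at the origin and set $t=\ln r$, $w_p=\ln(r^2\rho_p)$ and $\gamma_p=2(n_p+1)$. The rotationally symmetric equation is

$$w_p'=\gamma_p-(K\mu)_p,\qquad \mu_p(t)=\int_{-\infty}^te^{w_p}dt'.\tag{3.5}$$

Writing $e^{w_p}=\epsilon_pe^{\tilde w_p}$ with constants $\epsilon_p$, we solve it through the integral equation

$$\tilde w_p(t)=\gamma_pt-\sum_{p'}K_{pp'}\epsilon_{p'}\int_{-\infty}^t(t-t')e^{\tilde w_{p'}(t')}dt'.\tag{3.6}$$

The contraction principle gives a unique solution near $t=-\infty$. The functions $\tilde w_p$, $\tilde w_p'$ depend continuously on $\epsilon\ge0$ wherever this solution continues to exist. For $\epsilon>0$ it defines a local solution of Eq. (3.2), smooth at the origin in the sense of Sec. II by elliptic regularity. If $\mu$ stays bounded on the maximal interval of existence, so does $w'$. The solution is then global and is a soliton, with $Q_p=2\pi\mu_p(\infty)$.

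We will use the following elementary bound. Let $w\to-\infty$ as $t\to-\infty$, let $\nu=\int_{-\infty}^te^w$, and let $k>0$. Then

$$w'\le\Gamma-k\nu\quad\Longrightarrow\quad\nu<2\Gamma/k .\tag{3.7}$$

Indeed $\nu''=\nu'w'$, and integration gives $0<\nu'\le\Gamma\nu-\frac12k\nu^2$.

*Case (a).* If $K_{12}\ge0$, Eq. (3.7) gives $\mu_1<2\gamma_1/K_{11}$. Then $w_2'\le{\rm const}-K_{22}\mu_2$, and Eq. (3.7) bounds $\mu_2$ too. The case $K_{21}\ge0$ is the same.

If both off-diagonal entries are negative, semipositivity implies $\det K>0$. Multiply Eq. (3.5) by $|K_{21}|e^{w_1}$ for $p=1$ and by $|K_{12}|e^{w_2}$ for $p=2$, add, and integrate. The result is

$$0<|K_{21}|\gamma_1\mu_1+|K_{12}|\gamma_2\mu_2-\tfrac12\Big(K_{11}|K_{21}|\mu_1^2-2K_{12}K_{21}\mu_1\mu_2+K_{22}|K_{12}|\mu_2^2\Big).\tag{3.8}$$

The quadratic form in brackets is positive definite, so $\mu$ is bounded.

*Case (b).* Semipositivity now gives $K_{12},K_{21}>0$ and $\det K<0$. Thus $K^{-1}(1,1)^T>0$, and by rescaling the densities we may assume that both rows of $K$ sum to 1. Put

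$$f=w_1-w_2,\qquad h=\lambda w_1+(1-\lambda)w_2,\qquad \lambda=\frac{K_{21}}{K_{12}+K_{21}},\qquad k=K_{12}+K_{21}-1\ge1 .$$

These functions obey

$$f''=k\,(e^{w_1}-e^{w_2}),\qquad h''=-\lambda e^{w_1}-(1-\lambda)e^{w_2}\le-e^h .\tag{3.9}$$

Take $\epsilon=(s,1-s)$ with $0<s<1$. Let $I_\pm$ be the set of $s$ for which $\pm f>0$ and $\pm f'>0$ hold together at some $t$. Both sets are open. They are disjoint, because by Eq. (3.9) either pair of inequalities persists once it holds.

At $s=1$ we have $w_1'=\gamma_1-K_{11}\mu_1\ge\gamma_1$, so $\mu_1$ is unbounded on the maximal interval. Hence $\tilde w_1'-\tilde w_2'=\gamma_1-\gamma_2+k\mu_1$ is positive at some time $T$. For $s$ near 1 we then have $f'(T)>0$ and $f(T)=\ln[s/(1-s)]+O(1)>0$. So $I_+$ is not empty, and neither is $I_-$, by symmetry.

Since $(0,1)$ is connected, some $s$ belongs to neither set. For this value $ff'\le0$ throughout, so $f$ is bounded to the right of any given time. There $e^{w_p}\le Ce^h$, while $\int e^h$ is bounded by Eqs. (3.9) and (3.7). Thus $\mu$ is bounded.

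*Case (c).* We use a construction valid for any $M$. Suppose that $m\ge0$ has non-empty support $S$, and that

$$(Km)_p=1\quad(p\in S),\qquad (Km)_p>0\quad(p\notin S).\tag{3.10}$$

Choose $n_p=n_0$ for $p\in S$, and $n_p+1<2(Km)_p(n_0+1)$ for $p\notin S$. This is possible for large $n_0$. Let $\gamma=2(n_0+1)$ and

$$y(t)=\tfrac12\gamma^2\,{\rm sech}^2(\gamma t/2),\qquad (\ln y)''=-y,\qquad\int_{-\infty}^\infty y\,dt=2\gamma .$$

For $\epsilon=2\gamma^2m$, Eq. (3.6) has a global solution with $\epsilon_pe^{\tilde w_p}=m_py$. For every $p$ it satisfies

$$\tilde w_p'\to\gamma_p-2\gamma(Km)_p<0\qquad(t\to\infty).$$

Let $k=\max|K_{pp'}|$. We can therefore find $\eta>0$ and $T$ such that, for all $\epsilon>0$ close to $2\gamma^2m$,

$$w_p'(T)<-2\eta,\qquad k\sum_pe^{w_p(T)}<\eta^2 .\tag{3.11}$$

As long as all $w_p'\le-\eta$, each $w_p'$ changes after time $T$ by at most $k\sum_pe^{w_p(T)}/\eta<\eta$. Hence $w_p'<-\eta$ for all $t\ge T$, and we have a soliton. In case (c), the choice $m=(1/K_{11},0)$ gives exactly the condition (3.3).

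Conversely, let $K_{12}\ge0$ in case (c). For a rotationally symmetric soliton, $w_2'(t)<0$ at some $t$, since $Q_2$ is finite. Equations (3.5) and (3.7) then give $\gamma_2<K_{21}\mu_1(t)<2K_{21}\gamma_1/K_{11}$, which is Eq. (3.3). This completes the proof of Theorem 2.

Let us compare this with Ref. [3], for matrices whose entries and determinant are non-zero. Such a matrix fails to be semipositive in exactly three situations:

- it has a negative row;
- it has positive diagonal entries, negative off-diagonal entries, and $\det K<0$;
- it has negative diagonal entries, positive off-diagonal entries, and $\det K>0$.

These are the matrices ruled out by the sign conditions on $K$ in Sec. III A of that paper. Its necessary conditions are thus *sufficient*. For example, $K=\begin{pmatrix}2&-1\\1&-3\end{pmatrix}$ admits no solution with $\rho_1\propto\rho_2$, but it has solitons for all $n_1>n_2$.

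The same criterion holds for large classes with more fields. We use a standard result on the linear complementarity problem [21]. Suppose that $K+K^T$ is positive semidefinite, or that $K$ has no positive off-diagonal entry. If some $m\ge0$ satisfies $Km\ge(1,\dots,1)^T$, then $m$ can be chosen so that also $(Km)_p=1$ whenever $m_p>0$. For semipositive $K$ this supplies a solution of Eq. (3.10). Together with Eq. (3.4), we obtain the following.

**Theorem 3.** *Let $M$ be arbitrary. Suppose that $K+K^T$ is positive semidefinite, or that $K_{pp'}\le0$ for $p\ne p'$. Then Eq. (3.2) has a soliton, for some choice of vortices, if and only if $K$ is semipositive.*

This decides the question for every model with a common spin and C-S coefficients of one sign. There $K$ is either positive semidefinite, or negative semidefinite and hence not semipositive.

### B. The case with $B^{\rm ex}\ne0$

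Let $B^{\rm ex}$ be uniform, and let $\xi>0$ be a vacuum, so that $(\beta\xi)_p=e_pB^{\rm ex}$. Then

$$F(\rho)=A(\rho-\xi),\qquad A=2\sigma\beta .\tag{3.12}$$

Divide $\beta$ into blocks according to the spins $\sigma_p=\pm1$. The off-diagonal blocks of $A$ are antisymmetric to each other, so

$$x\cdot Ax=2\,x_+\cdot\beta_{++}x_+-2\,x_-\cdot\beta_{--}x_- .\tag{3.13}$$

The mutual statistics between fields of opposite spin has dropped out.

**Theorem 4.** *Suppose that $\beta_{++}$ is positive semidefinite and $\beta_{--}$ is negative semidefinite, with $\beta_{+-}$ arbitrary. A topological solution with prescribed vortices exists if and only if $\sigma n$ lies in the range of $\beta$, and it is then unique.*

The existence criterion is Theorem 1, since Eq. (3.13) gives (i), and (ii) is obvious.

For uniqueness, let $\rho$ and $\tilde\rho$ be two solutions, and put $y=u-\tilde u$ and $z=\rho-\tilde\rho$. By the appendices, $y$ is smooth, takes values in $W$, and satisfies $|y|+|\nabla y|=O(r^{-4})$. It is also shown there that $\ker A=W^\perp$, so $A$ is invertible on $W$, and we can write $y=A\eta$ with $\eta$ taking values in $W$.

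The equation $\nabla^2y=Az$ says that $\nabla^2\eta-z\in W^\perp$. Therefore

$$\int d^2\mathbf r\,y\cdot z=\int d^2\mathbf r\,y\cdot\nabla^2\eta=-\sum_{i=1}^2\int d^2\mathbf r\,(A\nabla_i\eta)\cdot\nabla_i\eta\le0 .\tag{3.14}$$

But $y\cdot z=\sum_p(\ln\rho_p-\ln\tilde\rho_p)(\rho_p-\tilde\rho_p)\ge0$. Hence $\rho=\tilde\rho$.

For two fields with $\det\beta\ne0$ and $\beta_{11}\beta_{22}\le0$, choose $\sigma_1=-\sigma_2$ so that $\sigma_p\beta_{pp}\ge0$. There is then exactly one topological solution for every vortex configuration. These systems lie in the region $\kappa_1\kappa_2<0$ left undecided in Ref. [3].

The purely mutual system is among them. For that system with equal spins, Dziarmaga [12] argued that the two kinds of vortex must sit on top of each other. With opposite spins we see that they can be placed independently.

## IV. RELATIVISTIC SYSTEMS

Consider $M$ complex scalars with $\rho_p=|\phi_p|^2$ and the Lagrangian density

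$$\mathcal L=\sum_I\frac{\kappa_I}2\epsilon^{\mu\nu\lambda}a^I_\mu\partial_\nu a^I_\lambda-\sum_p|D_\mu\phi_p|^2-\sum_p\rho_pS_p^2,\qquad S_p=\sum_{p'}\beta_{pp'}\sigma_{p'}(\rho_{p'}-\xi_{p'}).\tag{4.1}$$

For $M=N=2$ this is the relativistic model of Ref. [3], and the Bogomol'nyi argument given there carries over.

The Gauss laws are $\kappa_Ib^I=-\sum_pq^I_pJ^0_p$, with $J^0_p$ the charge densities. The field acting on $\phi_p$ is therefore $B_p=\sum_Iq^I_pb^I=-\sum_{p'}\beta_{pp'}J^0_{p'}$, and so $\sum_p\sigma_pB_p(\rho_p-\xi_p)=-\sum_pS_pJ^0_p$. With $\Phi_p=\int d^2\mathbf r\,B_p$, the static energy becomes

$$E=\sum_p\int d^2\mathbf r\left\{\frac{(J^0_p-2\rho_pS_p)^2}{4\rho_p}+|(D_1+i\sigma_pD_2)\phi_p|^2\right\}+\sum_p\sigma_p\xi_p\Phi_p .\tag{4.2}$$

The self-duality equations require both squares to vanish. The second one gives $\nabla^2\ln\rho_p=-2\sigma_pB_p$ away from the zeros of $\phi_p$. We arrive at Eq. (2.1) with

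$$F(\rho)=4\,\hat\beta\,{\rm diag}(\rho)\,\hat\beta\,(\rho-\xi),\qquad\hat\beta=\sigma\beta\sigma .\tag{4.3}$$

Conversely, a solution $\rho$ determines fields as follows. Set $J^0_p=2\rho_pS_p$, define $b^I$ by the Gauss laws, and write $a^I_i=-\epsilon^{ij}\nabla_jU^I$ with $\nabla^2U^I=b^I$. Then $\ln\rho_p-\ell_p+2\sigma_p\sum_Iq^I_pU^I$ is harmonic. Thus $\rho_p\exp(2\sigma_p\sum_Iq^I_pU^I)=|f_p|^2$ for an entire function $f_p$ of $x+i\sigma_py$, and we take $\phi_p=f_p\exp(-\sigma_p\sum_Iq^I_pU^I)$. The components $a^I_0$ can be chosen to reproduce $J^0_p$, because the vector $S$ lies in the range of the charge matrix $(q^I_p)$.

Since $\hat\beta$ is symmetric,

$$(\rho-\xi)\cdot F(\rho)=4\sum_p\rho_pS_p^2\ge0 ,\tag{4.4}$$

*whatever the signature of $\beta$*. Moreover $F'(\xi)=4\hat\beta\,{\rm diag}(\xi)\,\hat\beta$ is symmetric and has the same kernel as $\hat\beta$. Its range is therefore that of $\hat\beta$, and (ii) holds as well. Theorem 1 now gives the following result.

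**Theorem 5.** *Let $\beta$ be any real symmetric matrix, let $\xi>0$, and let the vortex positions be arbitrary. The relativistic system has a topological self-dual soliton with these vortices if and only if $\sigma n$ lies in the range of $\beta$. If $\beta$ is invertible, such a soliton always exists, and its densities approach $\xi$ exponentially. In all cases*

$$\Phi_p=2\pi\sigma_pn_p,\qquad E=2\pi\sum_pn_p\xi_p .\tag{4.5}$$

Equation (4.5) follows from Eq. (2.3), since $F_p=-2\sigma_pB_p$ and the energy density equals $\frac12\sum_p\rho_p|\nabla u_p|^2+2\sum_p\rho_pS_p^2$.

When the charge matrix has rank $N$, the range of $\beta$ is spanned by the $N$ charge vectors. The criterion then says that the winding numbers $\sigma_pn_p$ can be compensated by gauge fluxes. This is the only obstruction.

In the literature the system is often written as

$$\nabla^2u=\lambda\,\mathcal K\,{\rm diag}(e^u)\,\mathcal K\,(e^u-\mathbf 1)+\text{vortex terms},\qquad\lambda>0 .$$

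If $\mathcal K=\mathcal S\,{\rm diag}(\xi)$ with $\mathcal S$ symmetric, this is Eq. (4.3) with $\hat\beta=\frac12\sqrt\lambda\,\mathcal S$. Yang [15] treated positive definite $\mathcal S$, and Lin, Ponce and Yang [17] the $2\times2$ matrix with vanishing diagonal. Theorem 5 covers every symmetric $\mathcal S$.

## V. SUMMARY AND DISCUSSION

At zero external field, the non-relativistic system with two matter fields has solitons exactly when $K$ is semipositive. In a uniform field we found a class of systems, with no restriction on the mutual statistics between opposite spins, whose topological solitons are determined uniquely by their vortices. In the relativistic theory, topological solitons exist for all vortex positions and all signs of the C-S coefficients, subject only to a linear condition on the winding numbers.

Several questions are not settled here. For $M\ge3$ and $B^{\rm ex}=0$, semipositivity is always necessary and Eq. (3.10) is always sufficient, but we have shown that they agree only for the matrices of Theorem 3. The solitons constructed in Sec. III A are rotationally symmetric, and the problem with prescribed separate vortices remains. For $B^{\rm ex}\ne0$ we make no claim when the form (3.13) takes negative values. Finally, Theorem 5 says nothing about uniqueness or about non-topological solitons.

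## APPENDIX A

Here we prove the existence criterion of Theorem 1. We write $\Xi={\rm diag}(\xi)$ and $J=F'(\xi)$, and let $P$ be the orthogonal projection onto $W^\perp$. The $L^\nu$ norm is denoted by $\|\cdot\|_\nu$.

**1. Consequences of (i) and (ii).** Expanding (i) about $\xi$ gives $F(\xi)=0$ and $x\cdot Jx\ge0$. If $Jx=0$, then $x$ is a null vector of the positive semidefinite matrix $J+J^T$, so $J^Tx=0$. Counting dimensions, we get $\ker J=W^\perp$.

Next take $z\in W^\perp$ with $\xi+z>0$, and $w\in W$. Apply (i) and (ii) at $\rho=\xi+z\pm\varepsilon w$ and let $\varepsilon\to0$. This gives $w\cdot F(\xi+z)=0$, and hence

$$F(\xi+z)=0\qquad(z\in W^\perp,\ \xi+z>0).\tag{A1}$$

Let $L$ be the restriction of $J\Xi$ to $W$, which maps $W$ to itself. Suppose that $Lw=\lambda w$ with $\lambda$ real and $w\ne0$. Then $\lambda\,w\cdot\Xi w=\Xi w\cdot J\Xi w\ge0$. If $\lambda=0$, then $\Xi w\in W^\perp$, which contradicts $w\cdot\Xi w>0$. So *$L$ has no eigenvalue in $(-\infty,0]$.*

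**2. Necessity.** For a topological solution, (ii) shows that $P(u-\ell)$ is harmonic on the whole plane. At infinity it equals $-2Pn\ln r+o(1)$. The mean value property forces $Pn=0$, and the maximum principle then gives

$$P(u-\ell)=0 .\tag{A2}$$

From now on we assume $n\in W$.

**3. The background.** Since $Pn=0$, the function $P\ell$ is harmonic for large $r$, with $|\nabla^jP\ell|=O(r^{-1-j})$. The map $z\mapsto P\ln(1+\Xi^{-1}z)$ of $W^\perp$ into itself, with the logarithm taken componentwise, has positive definite derivative at $z=0$. For large $r$ we can therefore find a small $z(\mathbf r)\in W^\perp$, depending smoothly on $P\ell$, such that $u^\infty=\ln(1+\Xi^{-1}z)$ satisfies $Pu^\infty=P\ell$.

Set $u^0=\ell+\chi_0(u^\infty-\ell)$. Here $\chi_0$ is smooth, vanishes on a large disk containing the vortices, and equals 1 for $r\ge R_0$. Put $\rho^0=\Xi e^{u^0}$ and $g=\nabla^2(u^0-\ell)$. Both $u^0-\ell$ and $g$ are smooth and take values in $W$. For $r\ge R_0$,

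$$\rho^0-\xi\in W^\perp,\qquad u^0=O(r^{-1}),\qquad\nabla u^0=O(r^{-2}),\qquad g=O(r^{-4}).\tag{A3}$$

If $W=\mathbb R^M$, then $u^0$ and $g$ simply vanish for $r\ge R_0$.

With $u=u^0+v$, the problem is to find a $W$-valued function $v$, vanishing at infinity, with

$$\nabla^2v=G(\mathbf r,v)-g,\qquad G(\mathbf r,v)=F(\rho),\qquad\rho_p=\rho^0_pe^{v_p}.\tag{A4}$$

By Eq. (A1), $G(\mathbf r,0)=0$ for $r\ge R_0$. Also $\partial_vG\to L$ on $W$ as $r\to\infty$ and $v\to0$. Since $L$ is invertible, there are $\delta>0$ and $R_1\ge R_0$ such that, for $r\ge R_1$ and $v\in W$ with $|v|\le\delta$,

$$C^{-1}|v|\le|G|\le C|v|,\qquad|\partial_vG|\le C,\qquad|\partial_{\mathbf r}G|\le C|\nabla u^0| .\tag{A5}$$

**4. The problem on a disk.** Let $\Omega_R$ be the disk of radius $R>R_1+3$. In what follows, $C$ denotes constants independent of $R$. For $0\le s\le1$, consider $W$-valued solutions of

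$$\nabla^2v=sG-g\ \text{ in }\Omega_R,\qquad v=0\ \text{ on }\partial\Omega_R .\tag{A6}$$

A continuous solution is smooth up to the boundary, and $\nabla^2u=sF(\rho)$ away from the vortices.

Multiply this last equation by $\rho-\xi$, and integrate over $\Omega_R$ with small disks around the vortices removed. At a zero of $\rho_p$ of vorticity $j$, the radial derivative of $u_p$ on a circle of radius $\varepsilon$ is $2j/\varepsilon+O(1)$, while $\rho_p\to0$. Such a point contributes $4\pi j\xi_p$, and we obtain

$$\int_{\Omega_R}\Big\{\sum_p\rho_p|\nabla u_p|^2+s(\rho-\xi)\cdot F(\rho)\Big\}=4\pi\,n\cdot\xi+\oint_{\partial\Omega_R}(\rho-\xi)\cdot\partial_ru .\tag{A7}$$

On the boundary, $\rho-\xi=\rho^0-\xi\in W^\perp$ and $\partial_rv\in W$. So only $\partial_ru^0$ contributes to the last term, which is $O(R^{-2})$ by Eq. (A3). By (i), the Lipschitz functions $\varphi_p=\sqrt{\rho_p}$ therefore satisfy

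$$\|\nabla\varphi\|_2\le C .\tag{A8}$$

For fixed $R$ the boundary values of $\varphi$ are fixed. The Poincaré and Sobolev inequalities then bound $\varphi$ in every $L^\nu(\Omega_R)$ with $\nu<\infty$. As $F$ is a polynomial, $G$ is bounded in $L^2$. Hence $v$ is bounded in $H^2(\Omega_R)$, and so in the maximum norm, uniformly in $s$.

Inverting the Dirichlet Laplacian turns Eq. (A6) into a fixed point problem for a compact homotopy on $C(\bar\Omega_R;W)$, which is constant at $s=0$. By the Leray-Schauder theorem [22], there is a solution $v=v_R$ at $s=1$.

**5. The region close to the vacuum.** We now estimate $v=v_R$ uniformly in $R$. Define the subsets of $\Omega_R$

$$\mathcal A=\{r\ge R_1,\ |v|\le\delta\},\qquad\mathcal B=\{r\ge R_1+1,\ |v|\le\delta/2\},\qquad\mathcal C=\Omega_R\setminus\mathcal B .$$

On $\mathcal A$ all densities are bounded away from zero, so $|\nabla v|\le C|\nabla\varphi|+|\nabla u^0|$. Thus

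$$\int_{\mathcal A}|\nabla v|^2\le C .\tag{A9}$$

Choose smooth cutoffs with values in $[0,1]$ as follows. The function $\chi_1$ vanishes for $r\le R_1$ and equals 1 for $r\ge R_1+1$. The function $\theta(v)$ equals 1 for $|v|\le\delta/2$ and vanishes for $|v|\ge\delta$.

Then $\psi=\chi_1\theta(v)G$ vanishes outside $\mathcal A$ and on $\partial\Omega_R$. By Eq. (A5), it is bounded and $|\nabla\psi|\le C(|\nabla v|+|\nabla u^0|+|\nabla\chi_1|)$ on $\mathcal A$. Testing Eq. (A4) with $\psi$ gives

$$\int\chi_1\theta\,|G|^2=-\int\nabla\psi\cdot\nabla v+\int\psi\cdot g\le C ,$$

where we used Eqs. (A3) and (A9). By Eq. (A5),

$$\int_{\mathcal B}\big(|v|^2+|G|^2\big)\le C .\tag{A10}$$

**6. The area of the core.** Let $\chi_2$ be a cutoff vanishing for $r\le R_1+1$ and equal to 1 for $r\ge R_1+2$. Let $\tau$ be a cutoff vanishing on $[0,\delta/4]$ and equal to 1 on $[\delta/2,\infty)$. The function $\zeta=\chi_2\,\tau(|v|)$ has compact support in $\Omega_R$.

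Wherever $\chi_2\tau'(|v|)\ne0$, we are in $\mathcal B$ and $|v|\ge\delta/4$. Hence, by Eqs. (A9) and (A10),

$$\int|\nabla\zeta|\le\int|\nabla\chi_2|+C\int_{\mathcal B}|v|\,|\nabla v|\le C .$$

The isoperimetric inequality, in the form $4\pi\int\zeta^2\le(\int|\nabla\zeta|)^2$, now bounds $\int\zeta^2$. Since $\zeta=1$ on $\mathcal C\setminus\Omega_{R_1+2}$, the area of $\mathcal C$ obeys

$$|\mathcal C|\le C .\tag{A11}$$

**7. The uniform bound.** For $f\in H^1_0(\Omega_R)$ and $2\le\nu<\infty$, the Sobolev inequality with exponent $2\nu/(\nu+2)$ and Hölder's inequality give

$$\|f\|_\nu\le C_\nu\,|\{f\ne0\}|^{1/\nu}\,\|\nabla f\|_2 .$$

On $\mathcal B$ and on $\partial\Omega_R$ we have $\varphi_p\le\Lambda$, with $\Lambda$ independent of $R$. Apply the inequality to $f=\max(\varphi_p-\Lambda,0)$, which vanishes outside $\mathcal C$. By Eqs. (A8) and (A11), $\varphi$ is bounded in every $L^\nu(\mathcal C)$, so $\int_{\mathcal C}|G|^2\le C$. With Eq. (A10) this gives

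$$\|\nabla^2v\|_2\le C,\qquad\|\nabla v\|_2^2\le\|v\|_2\,\|\nabla^2v\|_2\le C\|v\|_2 .\tag{A12}$$

Using Eqs. (A10) and (A11), and Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2$, we find

$$\|v\|_2^2\le C+|\mathcal C|^{1/2}\|v\|_4^2\le C+C\|v\|_2^{3/2}.\tag{A13}$$

Therefore $\|v\|_2+\|\nabla v\|_2+\|\nabla^2v\|_2\le C$.

**8. The limit.** Extend $v_R$ by zero. These functions are bounded in $H^1(\mathbb R^2)$ and, by interior elliptic estimates, in $H^2$ of each fixed disk for large $R$. Along a sequence $R\to\infty$ they converge, weakly in $H^1$ and locally uniformly, to a $W$-valued solution $v$ of Eq. (A4).

The limit is smooth by elliptic regularity, and both $v$ and $\nabla^2v$ lie in $L^2(\mathbb R^2)$. Hence $v\in H^2(\mathbb R^2)$, which implies $v\to0$ at infinity. This is the required topological solution.

## APPENDIX B

Here we derive the asymptotic behavior of an arbitrary topological solution, and with it Eq. (2.3). By Eq. (A2), $v=u-u^0$ takes values in $W$. It is bounded, tends to zero, and satisfies

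$$(-\nabla^2+L)v=f,\qquad f=Lv-G+g .\tag{B1}$$

For $r\ge R_0$ we have $|f|\le\varepsilon(\mathbf r)|v|+|g|$, where $\varepsilon(\mathbf r)\to0$ at infinity.

Bring $L$ to triangular form over $\mathbb C$. The Green's matrix $\Gamma$ of $-\nabla^2+L$ then has entries that are linear combinations of convolutions of the Bessel kernels $K_0(\sqrt\lambda\,r)/2\pi$, with $\lambda$ an eigenvalue of $L$. No eigenvalue lies in $(-\infty,0]$, so ${\rm Re}\sqrt\lambda>0$. Hence, for some $\alpha>0$,

$$\int d^2\mathbf r\,e^{\alpha r}\big(|\Gamma|+|\nabla\Gamma|\big)<\infty .\tag{B2}$$

The symbol $|\mathbf k|^2+L$ is invertible for all real $\mathbf k$, so the homogeneous equation has no non-zero bounded solution. Thus $v=\Gamma*f$.

Let $\omega=(1+r)^4$ in general, and $\omega=e^{\alpha r}$ if $W=\mathbb R^M$. In both cases $\omega g$ is bounded. The bounded weights $\omega_j=\min(\omega,j)$ satisfy $\omega_j(\mathbf r)\le Ce^{\alpha|\mathbf r-\mathbf r'|}\omega_j(\mathbf r')$, uniformly in $j$. Split the plane at a radius beyond which $\varepsilon$ is sufficiently small. Then

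$$\sup\omega_j|v|\le C\sup\omega_j|f|\le\tfrac12\sup\omega_j|v|+C',\tag{B3}$$

with $C'$ independent of $j$. Letting $j\to\infty$ shows that $\omega v$ is bounded. So is $\omega f$, and therefore so is $\omega\nabla v=\omega\,(\nabla\Gamma*f)$.

It follows that $|v|+|\nabla v|=O(r^{-4})$, with exponential decay when $F'(\xi)$ is invertible. By Eqs. (A3) and (A5),

$$u=O(r^{-1}),\qquad\nabla u=O(r^{-2}),\qquad F(\rho)=O(r^{-4}).$$

Integrating $\nabla^2(u-\ell)=F(\rho)$ over a large disk now gives the first identity in Eq. (2.3). The second is Eq. (A7) at $s=1$, whose derivation did not use the boundary condition, in the limit $R\to\infty$.

## REFERENCES

[1] X. G. Wen and A. Zee, Phys. Rev. B **46**, 2290 (1992); Z. F. Ezawa and A. Iwazaki, Int. J. Mod. Phys. B **6**, 3205 (1992).

[2] F. Wilczek, Phys. Rev. Lett. **69**, 132 (1992); C. R. Hagen, Phys. Rev. Lett. **68**, 3821 (1992).

[3] C. Kim, C. Lee, P. Ko, B.-H. Lee and H. Min, Phys. Rev. D **48**, 1821 (1993), hep-th/9303131.

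[4] R. Jackiw and S.-Y. Pi, Phys. Rev. Lett. **64**, 2969 (1990).

[5] J. Hong, Y. Kim and P. Y. Pac, Phys. Rev. Lett. **64**, 2230 (1990); R. Jackiw and E. Weinberg, Phys. Rev. Lett. **64**, 2234 (1990).

[6] M. Chipot, I. Shafrir and G. Wolansky, J. Differential Equations **140**, 59 (1997).

[7] C.-S. Lin and L. Zhang, arXiv:1302.3866.

[8] C.-S. Lin, J. Wei and D. Ye, Invent. Math. **190**, 169 (2012).

[9] A. Poliakovsky and G. Tarantello, arXiv:1508.00149.

[10] A. Jevnikar and S.-H. Moon, arXiv:2601.06901.

[11] Y. Yang, J. Funct. Anal. **170**, 1 (2000); L. Medina, arXiv:1504.04060.

[12] J. Dziarmaga, hep-th/9404182.

[13] J. Esposito, arXiv:1810.07723.

[14] R. Wang, Commun. Math. Phys. **137**, 587 (1991).

[15] Y. Yang, Commun. Math. Phys. **186**, 199 (1997).

[16] X. Han, C.-S. Lin, G. Tarantello and Y. Yang, arXiv:1307.6951; S. Chen, X. Han, G. Lozano and F. A. Schaposnik, arXiv:1309.1919.

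[17] C.-S. Lin, A. C. Ponce and Y. Yang, J. Funct. Anal. **247**, 289 (2007).

[18] C. H. Taubes, Commun. Math. Phys. **72**, 277 (1980).

[19] E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).

[20] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).

[21] R. W. Cottle, J.-S. Pang and R. E. Stone, *The Linear Complementarity Problem* (Academic Press, Boston, 1992), Chap. 3.

[22] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Chap. 11.
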